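\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\bf On universal domination in estimation and prediction for spherically symmetric models with unknown scale or covariance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
\small
Let $X$ estimate $\theta\in\R^d$, $d\geq3$, with spherically symmetric errors, and let $S$ be the residual estimate of an unknown scale or of an unknown covariance matrix. We give explicit Stein-type estimators $\delta$ whose studentized error $(\delta-\theta)'S^{-1}(\delta-\theta)$ is \emph{stochastically} smaller than that of $X$, for every $\theta$ and every error distribution. One estimator thus improves the $F$ ball, or Hotelling's ellipsoid, at all confidence levels at once, and lowers the risk for every increasing loss of the studentized error. For a normal mean with known variance, Brown and Hwang showed that no estimator can do this. We also find the exact threshold for the shrinkage constant. With $k$ denominator degrees of freedom, it is $2(d-2)/(d+k+2)$ for an unknown scale and $2(d-2)/(k+3)$ for an unknown covariance.

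The same holds in prediction. For a sample of size $n\geq5$ (unknown scale) or $n\geq d+3$ (unknown covariance), the positive-part James--Stein estimator with its usual constant raises the coverage of the standard prediction region at every level. Improved predictive densities follow, for Kullback--Leibler loss and, in the normal case, for $\alpha$-divergence losses.

\vspace*{0.3cm}
\noindent {\it AMS 2020 subject classifications:} 62C15, 62C20, 62F25, 62H12, 62J07.

\noindent {\it Keywords and phrases}: Confidence regions; Hotelling's $T^2$; James--Stein estimator; Prediction regions; Predictive densities; Spherically symmetric; Stochastic ordering; Universal domination.
\normalsize

\section{Introduction and preliminary results}

\noindent {\bf A.} A shrinkage estimator is usually shown to be better than $X$ for one loss, or for a restricted family of losses. A much stronger requirement is that its error be stochastically smaller, since it then wins for every increasing loss. Hwang (1985) called this universal domination and established it for multivariate Student errors with known scale. In the basic case it is out of reach: Brown and Hwang (1989) proved that, for $X\sim N_d(\theta,I_d)$ and any $d$, no estimator universally dominates $X$ under the losses $G(|\delta-\theta|)$ with $G$ nondecreasing. In applications, however, the scale is unknown, and confidence regions, prediction regions and predictive densities are all built from the \emph{studentized} error. We show that for this error the conclusion is reversed, and not only for normal data.\\

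\noindent {\bf B.} Two lines of work lead to the question. The first concerns robustness. When a residual vector is available, shrinkage estimators dominate $X$ under quadratic loss for all spherically symmetric errors at once (Cellier, Fourdrinier and Robert, 1989), and similar results hold for an unknown covariance (Fourdrinier, Strawderman and Wells, 2003). Fourdrinier, Marchand and Strawderman (2018), hereafter FMS, carried this over to prediction. Under moment conditions, they obtained point predictors that dominate for a class of increasing \emph{concave} losses, and deduced that recentering the Student predictive density lowers its Kullback--Leibler risk. Bayesian improvements in the normal case are due to Kato (2009) and Boisbunon and Maruyama (2014). Concavity excludes indicator losses, so the FMS result says nothing about the coverage of the regions that these densities define.

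The second line concerns coverage. For a known variance and a fixed level, recentering was proposed by Stein (1962) and shown to help by Brown (1966) and Joshi (1967). Explicit results came from Hwang and Casella (1982, 1984), and from Hwang and Chen (1986) for certain spherical densities. For an unknown variance, Robert and Casella (1990) treated a class of distributions that excludes the normal. For the normal itself, the published evidence that we know of is asymptotic or numerical; see Hwang and Ullah (1994), Abeysekera and Kabaila (2017), and the survey of Casella and Hwang (2012). We know of no earlier result giving improvement at all levels for normal data with unknown variance or covariance.\\

\noindent {\bf C.} Throughout, $d\geq3$ and $k\geq1$. We observe $X\in\R^d$ and residuals $U$ under one of two models.

\begin{itemize}
\item {\bf Model I (unknown scale).} Here $U\in\R^k$, and the law of $(X-\theta,U)$ is invariant under orthogonal transformations of $\R^{d+k}$. We put $S=|U|^2I_d$ and $N=d+k$.
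\item {\bf Model II (unknown covariance).} Here $U$ is a $d\times(d+k-1)$ matrix, and the law of the matrix $[X-\theta,U]$ is invariant under right multiplication by orthogonal matrices. We put $S=UU'$ and $N=k+1$.
\end{itemize}
We assume only that $S$ is almost surely nonsingular. No density, unimodality or moment is required. Model I is the canonical form of the linear model with spherical errors. Model II contains the case where the columns of $[X-\theta,U]$ are independent $N_d(0,\Sigma)$ vectors with $\Sigma$ arbitrary. We write
\[
\|x\|_S^2=x'S^{-1}x,\qquad T(\delta)=\|\delta-\theta\|_S^2,\qquad A=\frac{2(d-2)}{N+2}.
\]

\begin{definition}
For $a,M>0$, let $\cS(a,M)$ be the set of continuous functions $B:(0,\infty)\to(0,\infty)$ such that $zB(z)$ is nondecreasing and $B(z)\leq\min\{z,M,a/z\}$. The associated estimator is
\[
\delta_B=\Big(1-\frac{B(\|X\|_S)}{\|X\|_S}\Big)X .
\]
\end{definition}

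\noindent These are estimators of the type of Baranchik (1970), with shrinkage constant at most $a$, that move $X$ by at most $M$ studentized units. The choice $B(z)=\min\{z,a/z\}$ is the positive-part James--Stein estimator, for which $M=\sqrt a$. In both models its usual constant is $a=(d-2)/(k+2)$. The choice $B(z)=\min\{z,M,a/z\}$ limits the translation, in the spirit of Efron and Morris (1972).

\begin{definition}
We say that $\delta$ universally dominates $X$ if
\[
\PP(T(\delta)\leq t)>\PP(T(X)\leq t)
\]
for every $t>0$, every $\theta$ and every error distribution in the model.
\end{definition}

\noindent {\bf D.} Both models reduce to a problem on the unit ball. Let $V=(|X-\theta|^2+|U|^2)I_d$ in Model I, and $V=(X-\theta)(X-\theta)'+UU'$ in Model II. Put
\[
\varepsilon=V^{-1/2}(X-\theta),\qquad s^2=1-|\varepsilon|^2,\qquad \vartheta^2=\theta'V^{-1}\theta .
\]

\begin{lemma}\label{ball}
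Given $V$, the vector $\varepsilon$ has density proportional to $s^{k-2}$ on the unit ball, and $T(X)=|\varepsilon|^2/s^2$. The quantity
\[
\Phi_t(\vartheta)=\PP(T(\delta_B)\leq t\mid V)-\PP(T(X)\leq t\mid V)
\]
depends on $(\theta,V)$ only through $\vartheta$. It may be computed by taking $|\theta|=\vartheta$ and $X=\theta+\varepsilon$, with $S=s^2I_d$ in Model I and $S=I_d-\varepsilon\varepsilon'$ in Model II.
\end{lemma}
\noindent {\bf Proof.} Apply an independent Haar distributed orthogonal transformation to the errors. This changes neither their law nor $V$. It shows that, given $V$, $\varepsilon$ is distributed as the first $d$ coordinates of a uniform point on the unit sphere of $\R^{d+k}$, which gives the density. Next, $T(\delta_B)$ and $T(X)$ are unchanged when $X,U,\theta$ are multiplied by $V^{-1/2}$, and this turns $S$ into the stated matrix. Rotation invariance leaves only $\vartheta$. \qed\\

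\noindent Hence $T(X)\sim(d/k)F_{d,k}$ for every error distribution. The regions $\{\theta:\|X-\theta\|_S^2\leq t\}$ are the usual $F$ balls and Hotelling ellipsoids, and recentering them at $\delta_B$ leaves their volume unchanged.\\

\noindent {\bf E.} The main result is Theorem \ref{main} in {\bf Section 2}. It states that $\delta_B$ universally dominates $X$ whenever $B\in\cS(a,M)$ and
\begin{equation}\label{U}
a+\frac{(1+2A)(1+4A)}{4A}\,M^2\leq A ,
\end{equation}
and that the constant $A$ cannot be improved. {\bf Section 3} transfers this to prediction regions and predictive densities, where the restriction on $M$ is weaker. {\bf Section 4} shows that in prediction from a sample the ordinary positive-part James--Stein estimator qualifies.

Hwang and Casella, and Hwang and Chen, computed coverage along rays from the origin. We use rays in Model II, and in Model I we replace them by curves adapted to the random radius. Both models then lead to the same one-dimensional inequality. We prove it by pairing each point that loses coverage with a point of higher density that gains it.

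\section{Results for coverage probabilities with universal domination implications}

We start with the one-dimensional problem. Let $N>0$, $h>0$, $p\geq0$, $0<r<1$ and $\Theta$ satisfy
\[
h^2+p^2\leq r^2,\qquad \Theta>h^2+p^2 .
\]
For $v\in\R$, define
\begin{gather*}
Q(v)=1+v^2-h^2,\qquad y(v)=\frac{v}{\sqrt{Q(v)}},\qquad m(v)=\sqrt{\Theta-\frac{p^2}{Q(v)}},\\
\rho=y+m,\qquad \ell=m\sqrt Q,\qquad z=\rho\sqrt Q=v+\ell,\qquad \varphi=\rho^{d-1}m^{-1}Q^{-N/2}.
\end{gather*}
We have $\ell^2=\Theta v^2+\Delta$, with $\Delta=\Theta(1-h^2)-p^2>h^2(1-h^2-p^2)>0$. The function $\ell^2-v^2$ is affine in $v^2$ and positive at $v=0$ and $v=h$, so $z>0$ on $[-h,\infty)$. The functions $Q,m,\ell$ are even and nondecreasing in $|v|$, $\ell$ is convex, and $v/\ell$ is increasing. Also $y'=(1-h^2)Q^{-3/2}$ and $y(h)=h$. For a function $B$, put
\begin{equation}\label{J}
C=\{v\geq-h:\ |v-B(z(v))|\leq h\},\qquad J=\int_C\varphi-\int_{-h}^h\varphi .
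\end{equation}

\begin{lemma}\label{key}
Let $B\in\cS(a_0,M_0)$ and $\xi=M_0\max\{M_0,2r-M_0\}$. If $\xi<1/2$ and
\begin{equation}\label{keycond}
\Big(a_0+\frac\xi2\Big)\Big(\frac{N}{1-\xi}+\frac{2}{1-2\xi}\Big)\leq2(d-2),
\end{equation}
then $J>0$.
\end{lemma}

\noindent {\bf Proof.} \emph{Step 1: an interval contained in $C$.} Let $v_-$ be the largest $v\geq-h$ with $v-B(z(v))\leq-h$, and put $b=v_-+h$. A subscript $\pm$ will denote evaluation at $v_\pm$. By continuity $b=B(z_-)$, so that
\begin{equation}\label{b}
0<b\leq M_0,\qquad b\leq z_-,\qquad bz_-\leq a_0 .
\end{equation}
Since $(v-h)z(v)$ increases from $0$ to $\infty$ on $[h,\infty)$, there is a unique $v_+>\max\{h,v_-\}$ with
\begin{equation}\label{ends}
(v_+-h)z_+=(v_-+h)z_- .
\end{equation}
Let $v\in[v_-,v_+]$. Then $v-B(z(v))\geq-h$. If $v\leq h$, clearly $v-B(z(v))\leq h$. If $v>h$, then $v\geq|v_-|$, so $z(v)\geq z_-$ and $B(z(v))\geq bz_-/z(v)\geq v-h$. Thus $[v_-,v_+]\subset C$. Put
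\[
u_1=\min\{h,v_-\},\quad u_2=\max\{h,v_-\},\quad I_-=[-h,u_1],\quad I_+=[u_2,v_+].
\]
Then $u_1+u_2=b$ and $J\geq\int_{I_+}\varphi-\int_{I_-}\varphi$.

The definition of $\xi$ gives $b^2\leq\xi$ and $b(2r-b)\leq\xi$. Considering $b\geq h$ and $b<h$ in turn, we obtain
\begin{equation}\label{Qlow}
Q(v)\geq1-\xi\qquad\hbox{whenever }|v|\geq\max\{h-b,0\}.
\end{equation}
This applies at $v_-$ and throughout $I_-$.\\

\noindent \emph{Step 2: comparison of lengths.} The weight $\lambda(v)=\{1+v/\ell(v)\}\{Q(v)-\xi\}$ is positive on $I_-\cup I_+$. We show that
\begin{equation}\label{length}
\int_{I_+}\lambda\geq\int_{I_-}\lambda .
\end{equation}
The difference of the two sides is $(1-\xi)J_0+J_1$, where
\[
J_i=\Big(\int_{v_-}^{v_+}-\int_{-h}^h\Big)(v^2-h^2)^i\Big(1+\frac v\ell\Big)dv,\qquad i=0,1 .
\]
We have $J_1\geq0$, because $v^2-h^2$ is nonnegative on $I_+$ and nonpositive on $I_-$. Introduce the positive numbers
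\[
D=v_+-v_-,\qquad \Lambda=\ell_++\ell_-,\qquad e=(v_++v_-)/\Lambda .
\]
Then $\ell_+-\ell_-=\Theta De$, $z_++z_-=\Lambda(1+e)$ and $z_+-z_-=D(1+\Theta e)$. Equation (\ref{ends}) reads $2h(z_++z_-)=D(z_++z_-)+\Lambda e(z_+-z_-)$, that is,
\[
2h=D(1+g),\qquad g=\frac{e(1+\Theta e)}{1+e}=e+\gamma,\qquad \gamma=\frac{(\Theta-1)e^2}{1+e}.
\]
Since $v/\ell=\ell'/\Theta$, we get $J_0=D(1+e)-2h=-D\gamma$. This proves (\ref{length}) when $\Theta\leq1$.

Now let $\Theta>1$. Direct integration, with $h=D(1+g)/2$, gives
\[
\Big(\int_{v_-}^{v_+}-\int_{-h}^h\Big)(v^2-h^2)\,dv=\frac{De^2\Lambda^2}{4}+\frac{D^3}{12}(3g^2+2g^3).
\]
The odd part of the integrand of $J_1$ integrates to zero over $[-h,h]$. As $\ell$ is even and convex, $\Lambda\geq2\ell(D/2)$. Taking $\ell$ as the variable of integration,
\begin{align*}
\int_{v_-}^{v_+}(v^2-h^2)\frac v\ell\,dv&=De\Big\{\frac{\Lambda^2/4-\Delta}{\Theta}+\frac{\Theta D^2e^2}{12}-h^2\Big\}\\
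&\geq De\Big\{\frac{D^2}4+\frac{D^2e^2}{12}-h^2\Big\}=\frac{D^3e}{12}(e^2-6g-3g^2).
\end{align*}
Adding the two displays,
\[
J_1\geq\frac{De^2(\Lambda^2-D^2)}{4}+\frac{D^3}{12}(g-e)^2(3+2g+e)\geq\frac{De^2(\Lambda^2-D^2)}{4}.
\]
Since $D/2\geq h-b$, inequality (\ref{Qlow}) applies at $D/2$, and
\[
\frac{\Lambda^2-D^2}4\geq\ell(D/2)^2-\frac{D^2}4=(\Theta-1)Q(D/2)+1-h^2-p^2\geq(\Theta-1)(1-\xi).
\]
Hence $J_1\geq(1-\xi)D\gamma$, which proves (\ref{length}).\\

\noindent \emph{Step 3: comparison of densities.} We show that
\begin{equation}\label{density}
\frac{\varphi(w)}{\lambda(w)}>\frac{\varphi(v)}{\lambda(v)}\qquad\hbox{if } v\in I_-,\ \ u_2\leq w\leq b-v,\ \ w>v .
\end{equation}
Note that $\varphi/\lambda=\rho^{d-2}Q^{-N/2}/(Q-\xi)$ and that $|v|\leq h\leq w$. We write $Q_v=Q(v)$, and similarly for the other functions.

We first bound the ratio $\rho_w/\rho_v$. For $\tau\in I_-$ we have $b-\tau\geq|\tau|$, so $y(\tau)+y(b-\tau)$ is nondecreasing on $I_-$. It follows that $y_v+y_w\leq y_-+h$. Also $m_v\leq m_h\leq m_w$, and $\log(x_2/x_1)>2(x_2-x_1)/(x_1+x_2)$ for $x_2>x_1>0$. Therefore
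\[
\log\frac{\rho_w}{\rho_v}\geq\log\frac{m_h+y_w}{m_h+y_v}>\frac{y_w-y_v}{K},\qquad K=m_h+\frac{y_-+h}{2}.
\]
We claim that $bK\leq(a_0+\xi/2)/\sqrt{1-\xi}$. If $v_-\geq h$, then $K\leq\rho_-\leq z_-$, and the claim follows from (\ref{b}). If $v_-<h$, put $E=h^2-v_-^2=b(2h-b)=1-Q_-$. By (\ref{b}), $\ell_-=z_--v_-\geq h$. Thus
\[
m_h-m_-\leq\frac{m_h^2-m_-^2}{2m_-}=\frac{p^2E}{2\ell_-\sqrt{Q_-}}\leq\frac{p^2E}{2h\sqrt{Q_-}}\leq\frac{r-h}{\sqrt{Q_-}},
\]
where the last step uses $E\leq h^2$ and $p^2\leq2r(r-h)$. Moreover $(h-y_-)\sqrt{Q_-}\leq2h-b$. Since $K=\rho_-+(m_h-m_-)+(h-y_-)/2$,
\[
bK\sqrt{Q_-}\leq a_0+b(r-h)+\frac{b(2h-b)}2=a_0+\frac{b(2r-b)}2\leq a_0+\frac\xi2 ,
\]
and (\ref{Qlow}) gives the claim. We have shown that
\begin{equation}\label{rho}
\log\frac{\rho_w}{\rho_v}>\frac{b\sqrt{1-\xi}}{a_0+\xi/2}\,(y_w-y_v).
\end{equation}

We next bound the ratio $Q_w/Q_v$. The key inequality is
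\begin{equation}\label{cross}
w\sqrt{Q_v}-v\sqrt{Q_w}\geq(w-v)\sqrt{1-\xi}.
\end{equation}
For $v\leq0$ it follows from (\ref{Qlow}). If $v>0$, then $b>h$ and $vw\leq v(b-v)\leq h(b-h)$. The Cauchy--Schwarz inequality gives $w\sqrt{Q_v}+v\sqrt{Q_w}\leq(v+w)\sqrt{1-h^2+vw}$, so that
\[
w\sqrt{Q_v}-v\sqrt{Q_w}=\frac{(1-h^2)(w^2-v^2)}{w\sqrt{Q_v}+v\sqrt{Q_w}}\geq\frac{(w-v)(1-h^2)}{\sqrt{1-h^2+h(b-h)}} .
\]
By the arithmetic--geometric mean inequality,
\[
\sqrt{(1-b^2)\{1-h^2+h(b-h)\}}\leq1-h^2-\frac{b(b-h)}2\leq1-h^2 .
\]
As $b^2\leq\xi$, this proves (\ref{cross}). The left side of (\ref{cross}) equals $(y_w-y_v)\sqrt{Q_vQ_w}$. Using $\log x\leq(x-1)/\sqrt x$ for $x\geq1$, and $v+w\leq b$, we obtain
\begin{equation}\label{Q}
0\leq\log\frac{Q_w}{Q_v}\leq\frac{w^2-v^2}{\sqrt{Q_vQ_w}}\leq\frac{b\,(y_w-y_v)}{\sqrt{1-\xi}} .
\end{equation}
Combining (\ref{rho}), (\ref{Q}) and (\ref{keycond}),
\[
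(d-2)\log\frac{\rho_w}{\rho_v}>\Big(\frac N2+\frac{1-\xi}{1-2\xi}\Big)\log\frac{Q_w}{Q_v}\geq\frac N2\log\frac{Q_w}{Q_v}+\log\frac{Q_w-\xi}{Q_v-\xi}.
\]
The last inequality holds because $Q/(Q-\xi)\leq(1-\xi)/(1-2\xi)$ for $Q\geq1-\xi$. This is (\ref{density}).\\

\noindent \emph{Step 4: the pairing.} By (\ref{length}), there is a decreasing map $H:I_-\to I_+$ with
\[
\int_{u_2}^{H(v)}\lambda=\int_v^{u_1}\lambda .
\]
For $\tau\in I_-$ we have $\lambda(b-\tau)\geq\lambda(\tau)$, since $b-\tau\geq|\tau|$. Hence $H(v)\leq b-v$, and (\ref{density}) applies to $w=H(v)$ for $v<u_1$. Consequently
\[
\int_{I_-}\varphi<\int_{I_-}\frac{\varphi(H(v))}{\lambda(H(v))}\,\lambda(v)\,dv=\int_{H(I_-)}\varphi\leq\int_{I_+}\varphi . \qquad\qed
\]

The following expansion will show that the constant in (\ref{keycond}) is the right one. Expansions of coverage for distant $\theta$ go back to Brown (1966), and were used for an unknown variance by Hwang and Ullah (1994).

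\begin{lemma}\label{far}
Let $B\in\cS(a_0,M_0)$, with $B(z)=a_0/z+O(z^{-3})$ as $z\to\infty$. Then, as $\Theta\to\infty$,
\[
J=\Theta^{(d-4)/2}\Big[ha_0\{2(d-2)-(N+2)a_0\}+O(\Theta^{-1/2})\Big].
\]
For fixed $r$, this is uniform in $h$ and $p$, and in $B$ as long as $a_0$, $M_0$ and the constants in $O(z^{-3})$ stay bounded.
\end{lemma}
\noindent {\bf Proof.} Put $\eta=\Theta^{-1/2}$. The set $C$ lies in $[-h,h+M_0]$, where, uniformly,
\begin{align*}
B(z(v))&=a_0\eta\,Q^{-1/2}(1-\eta y)+O(\eta^3),\\
\eta^{d-2}\varphi(v)&=Q^{-N/2}\{1+(d-1)\eta y\}+O(\eta^2).
\end{align*}
At $v=\pm h$ we have $Q=1$, $Q'=\pm2h$ and $y=\pm h$. So $C$ differs by a set of length $O(\eta^3)$ from the interval with endpoints $\pm h+b_\pm$, where $b_\pm=a_0\eta\mp h(a_0+a_0^2)\eta^2$. Therefore
\[
\eta^{d-2}J=\{1+(d-1)\eta h\}b_+-\{1-(d-1)\eta h\}b_--\frac{Nh}2(b_+^2+b_-^2)+O(\eta^3),
\]
which equals $ha_0\eta^2\{2(d-2)-(N+2)a_0\}+O(\eta^3)$. \qed\\

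We now express the gain in coverage through the quantities $J$.

\begin{lemma}\label{slice}
Let $B\in\cS(a,M)$, $t>0$ and $r^2=t/(1+t)$.
\begin{enumerate}
\item[{\bf (a)}] If $\vartheta\leq r$, then $\Phi_t(\vartheta)>0$.
\item[{\bf (b)}] If $\vartheta>r$, then
\[
\Phi_t(\vartheta)\geq\vartheta^{2-d}\int_0^rJ(u)\,\pi(u)\,du,
\]
with equality for $\vartheta>1$. Here $\pi$ is positive, bounded and free of $\vartheta$. The term $J(u)$ is (\ref{J}) with $B$ replaced by $B_u$, where in Model I
\[
p=u,\quad h^2=r^2-u^2,\quad \Theta=\vartheta^2,\quad B_u(z)=\frac{B(z\sqrt{1+t})}{\sqrt{1+t}},
\]
and in Model II
\[
p=0,\quad h^2=\frac{r^2-u^2}{1-u^2},\quad \Theta=\frac{\vartheta^2-u^2}{1-u^2},\quad B_u(z)=\frac{B((1-u^2)z\sqrt{1+t})}{\sqrt{1+t}} .
\]
\end{enumerate}
\end{lemma}

\noindent {\bf Proof.} We use the representation of Lemma \ref{ball}, in which $T(X)\leq t$ means $|\varepsilon|\leq r$.

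{\bf (a)} The convexity argument is that of Hwang and Casella (1982). If $|\varepsilon|\leq r$, then $\|\theta\|_S^2\leq\vartheta^2/s^2\leq t$ in both models. So $0$ and $X$ both lie in the convex set $\{x:\|x-\theta\|_S^2\leq t\}$, and so does $\delta_B$.

For strictness, take $\varepsilon=\tau\theta/\vartheta$ with $r\leq\tau<1$, using any fixed direction if $\theta=0$. Then $T(\delta_B)$ is the square of $\tau/s-B((\vartheta+\tau)/s)$. This expression is continuous in $\tau$, is less than $\sqrt t$ at $\tau=r$, and tends to $+\infty$ as $\tau\to1$. So $T(\delta_B)<t<T(X)$ at some point, and hence on an open set.

{\bf (b)} The ball $|\varepsilon|\leq r$ lies in the half-space $X'\theta>0$. Discarding the other half-space can only lower $\Phi_t$, and discards nothing if $\vartheta>1$. Write $X=\rho_0\omega$ with $|\omega|=1$, and put
\[
m_0=\theta'\omega,\qquad \nu=\sqrt{\vartheta^2-m_0^2},\qquad y_0=\varepsilon'\omega=\rho_0-m_0 .
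\]
Then $s^2=1-y_0^2-\nu^2$. By polar coordinates, the density of $(y_0,\nu)$ on this half-space is a constant depending on $d$ and $k$ times
\begin{equation}\label{polar}
\vartheta^{2-d}\,\rho_0^{d-1}\,m_0^{-1}\,\nu^{d-2}\,s^{k-2}.
\end{equation}

In Model I,
\[
T(\delta_B)=\frac{\nu^2}{s^2}+\Big\{\frac{y_0}{s}-B\Big(\frac{\rho_0}{s}\Big)\Big\}^2 .
\]
Change variables to $(v,u)=(y_0,\nu)/(s\sqrt{1+t})$. Coverage by either estimator requires $u\leq r$. With the stated $h,p,\Theta$, we have $Q(v)=(1-r^2)/s^2$, $y_0=y(v)$, $\nu=u/\sqrt Q$, $m_0=m(v)$ and $\rho_0=\rho(v)$. The Jacobian is $(1-r^2)Q^{-2}$. So (\ref{polar}) becomes a constant times $\vartheta^{2-d}u^{d-2}\varphi(v)$, with $N=d+k$.

In Model II, put $u=\nu$ and $\kappa^2=1-u^2$. From $S^{-1}=I_d+\varepsilon\varepsilon'/s^2$ we get $\|\omega\|_S^2=\kappa^2/s^2$ and $\varepsilon'S^{-1}\omega=y_0/s^2$. Completing the square,
\[
T(\delta_B)=\frac{u^2}{\kappa^2}+\Big\{\frac{y_0}{\kappa s}-B\Big(\frac{\kappa\rho_0}{s}\Big)\Big\}^2 .
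\]
Again coverage requires $u\leq r$. For fixed $u$, let $v=y_0/(\kappa s\sqrt{1+t})$. With the stated $h,p,\Theta$, we have $Q(v)=(1-r^2)/s^2$, $y_0=\kappa y(v)$, $m_0=\kappa m(v)$ and $\rho_0=\kappa\rho(v)$. Also $dy_0=\kappa(1-h^2)Q^{-3/2}dv$. So (\ref{polar}) becomes $\vartheta^{2-d}\pi(u)\varphi(v)$, with $N=k+1$ and $\pi(u)$ proportional to $u^{d-2}\kappa^{d-1}(1-h^2)$.

In both models $\Theta>h^2+p^2$. Thus $\rho(v)>0$ for $v\geq-h$, and every such $v$ is attained. Finally, $T(X)\leq t$ reads $|v|\leq h$, while $T(\delta_B)\leq t$ reads $|v-B_u(z(v))|\leq h$, which forces $v\geq-h$. \qed\\

For $t>0$, put $x_t=M\max\{M,2\sqrt t-M\}$ and consider the condition
\begin{equation}\tag{$C_t$}
2x_t<1+t,\qquad\Big(a+\frac{x_t}2\Big)\Big(\frac{N}{1+t-x_t}+\frac{2}{1+t-2x_t}\Big)\leq2(d-2).
\end{equation}

\begin{theorem}\label{level}
Let $B\in\cS(a,M)$ and $t>0$.
\begin{enumerate}
\item[{\bf (a)}] Assume $(C_t)$ in Model I, or $(C_{t'})$ for all $0<t'\leq t$ in Model II. Then $\PP(T(\delta_B)\leq t)>\PP(T(X)\leq t)$ for every $\theta$ and every error distribution.
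\item[{\bf (b)}] Assume $B(z)=a/z+O(z^{-3})$ and $a>A(1+t)$. Then, in either model and for every error distribution with finite second moments, the opposite strict inequality holds for all $\theta$ far enough out along any ray.
\end{enumerate}
\end{theorem}
\noindent {\bf Proof.} {\bf (a)} By Lemmas \ref{ball} and \ref{slice}, it suffices to prove $J(u)>0$ for $0<u<r$. In Model I,
\[
B_u\in\cS\big(a/(1+t),\,M/\sqrt{1+t}\big),
\]
so $\xi=x_t/(1+t)$ and the hypothesis of Lemma \ref{key} is $(C_t)$. In Model II, put $t'=h^2/(1-h^2)$, so that $1+t'=(1-u^2)(1+t)$ and $0<t'\leq t$. Then $B_u\in\cS(a/(1+t'),M/\sqrt{1+t'})$. Since $p=0$, Lemma \ref{key} can be used with $h$ in the role of $r$, and its hypothesis is $(C_{t'})$.

{\bf (b)} We have $B_u(z)=a_0/z+O(z^{-3})$ uniformly in $u$, with $a\geq a_0\geq a/(1+t)>A$. The ratio $\Theta/\vartheta^2$ converges uniformly to $1$ in Model I, and to $1/(1-u^2)$ in Model II. By Lemmas \ref{far} and \ref{slice}, $\vartheta^2\Phi_t(\vartheta)\to-K_1$ for some $K_1>0$. As $|\Phi_t|\leq1$, there is also a $K_2$ with
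\begin{equation}\label{dom}
|\Phi_t(\vartheta)|\leq K_2\vartheta^{-2}\leq K_2\,\mathrm{tr}(V)/|\theta|^2 .
\end{equation}
If $\theta\to\infty$ in the direction of a unit vector $\omega$, dominated convergence gives
\[
|\theta|^2\,\E\,\Phi_t(\vartheta)\to-K_1\,\E\,(\omega'V^{-1}\omega)^{-1}<0. \qquad\qed
\]

\noindent As $M\to0$, condition $(C_t)$ admits every $a<A(1+t)$. In Model I, the threshold at a fixed level is therefore exactly $A(1+t)$. We come to the main result, in which the level is not fixed.

\begin{theorem}\label{main}
Consider Model I or Model II, and let $B\in\cS(a,M)$.
\begin{enumerate}
\item[{\bf (a)}] If (\ref{U}) holds, then $\delta_B$ universally dominates $X$.
\item[{\bf (b)}] For every $0<a<A$, part (a) applies to $B(z)=\min\{z,M,a/z\}$ with $M^2=4A(A-a)/\{(1+2A)(1+4A)\}$.
\item[{\bf (c)}] If $B(z)=a/z+O(z^{-3})$ with $a>A$, then for no error distribution with finite second moments is $T(\delta_B)$ stochastically smaller than $T(X)$ at all $\theta$.
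\end{enumerate}
\end{theorem}
\noindent {\bf Proof.} Put $\zeta=1/2+2A$. Condition $(C_t)$ is implied by $a+x_t/2\leq A(1+t-2x_t)$, that is, by
\[
a+\zeta x_t-At\leq A .
\]
If $x_t=2M\sqrt t-M^2$, maximizing over $t$ gives $\zeta x_t-At\leq M^2\zeta(\zeta-A)/A$. If $x_t=M^2$, the same bound holds because $\zeta-A>A$. Now $\zeta(\zeta-A)/A=(1+2A)(1+4A)/(4A)$. So (\ref{U}) implies $(C_t)$ for all $t>0$, and (a) follows from Theorem \ref{level}(a). Part (b) is immediate. For (c), take $0<t<a/A-1$ in Theorem \ref{level}(b). \qed\\

\noindent The estimator in (a) does not depend on the level, on the loss or on the error distribution. It gives $\E\,G(T(\delta_B))\leq\E\,G(T(X))$ for every nondecreasing $G\geq0$, whether convex, concave, bounded or discontinuous. The inequality is strict when $G$ is strictly increasing and the right side is finite. The next result shows that the usual amount of shrinkage is allowed.

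\begin{corollary}\label{smooth}
Let $k\geq2d-2$ and $a=(d-2)/(k+2)$. In both models, $X$ is universally dominated by
\[
\Big(1-\frac{a}{\|X\|_S^2+1+a}\Big)X .
\]
\end{corollary}
\noindent {\bf Proof.} Here $B(z)=az/(z^2+1+a)$ belongs to $\cS(a,M)$ with $M^2=a^2/\{4(1+a)\}$. With $\tau=a/A=(N+2)/\{2(k+2)\}$, condition (\ref{U}) becomes
\[
\tau+\frac{(\tau+2a)(\tau+4a)}{16(1+a)}\leq1 .
\]
The left side increases in $\tau$ and in $a$. Since $\tau\leq3/4$ and $a<1/2$, it is at most $3/4+77/384<1$. \qed\\

\noindent In the normal case of Model I, this estimator is generalized Bayes, and it is admissible among equivariant estimators under quadratic loss (Maruyama and Strawderman, 2020).

Some restriction on $M$ is unavoidable. Suppose that the positive-part estimator with $a=(d-2)/(k+2)$ universally dominated $X$ in Model I for arbitrarily large $k$. Letting $k\to\infty$ in the normal case, we would find that $(1-(d-2)/|X|^2)_+X$ has stochastically smaller error than $X\sim N_d(\theta,I_d)$, contrary to Brown and Hwang (1989). We do not claim that the bound on $M$ in (\ref{U}) is the best possible, and we have not settled the boundary case $a=A$.

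\section{Prediction and predictive density results}

\subsection{On universal domination for prediction regions}

Let $Y\in\R^d$ be a future observation centered at $c\theta$, with $c>0$ known. In Model I, we assume that $(X-\theta,U,Y-c\theta)$ is spherically symmetric; this contains the model of FMS. In Model II, we assume that the law of $[X-\theta,U,Y-c\theta]$ is invariant under right multiplication by orthogonal matrices. Put
\[
T_Y(\delta)=\frac{\|Y-c\delta\|_S^2}{1+c^2},\qquad \beta=\frac{c}{\sqrt{1+c^2}} .
\]
The standard prediction regions are given by $T_Y(X)\leq t$, and $T_Y(X)\sim(d/k)F_{d,k}$. The following reduction rests on the change of variables in the proof of Theorem 2.1 of FMS.

\begin{lemma}\label{dual}
Let $B\in\cS(a,M)$ and $W=(X+cY)/\sqrt{1+c^2}$. Given $W$, the pair $(T_Y(\delta_B),T_Y(X))$ is distributed as $(T(\delta_{\tilde B}),T(X))$ in an estimation problem of the same model, with location $W/c$ and
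\[
\tilde B(z)=\beta B(\beta z),\qquad \tilde B\in\cS(a,\beta M).
\]
\end{lemma}
\noindent {\bf Proof.} Let $Z=(cX-Y)/\sqrt{1+c^2}$. The pair $(Z,W-\sqrt{1+c^2}\,\theta)$ is an orthogonal transform of $(X-\theta,Y-c\theta)$. Hence, given $W$, the law of $(Z,U)$ has the invariance required in the model. Put $\tilde\theta=W/c$ and $\tilde X=\tilde\theta+Z$, so that $X=\beta\tilde X$. Then
\[
\frac{c\delta_B-Y}{\sqrt{1+c^2}}=Z-\beta B(\beta\|\tilde X\|_S)\frac{\tilde X}{\|\tilde X\|_S}=\delta_{\tilde B}(\tilde X,U)-\tilde\theta .
\]
Finally, $z\tilde B(z)=\beta zB(\beta z)$ is nondecreasing and at most $a$, and $\tilde B(z)\leq\min\{\beta^2z,\beta M\}$. \qed

\begin{theorem}\label{pred}
Let $B\in\cS(a,M)$. In either model, if
\begin{equation}\label{P}
a+\frac{(1+2A)(1+4A)}{4A}\,\beta^2M^2\leq A ,
\end{equation}
then $\PP(T_Y(\delta_B)\leq t)>\PP(T_Y(X)\leq t)$ for every $t>0$, every $\theta$ and every error distribution. If instead $B(z)=a/z+O(z^{-3})$ with $a>A$, the inequality is reversed for some $t$ and $\theta$, for each error distribution with finite second moments.
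\end{theorem}
\noindent {\bf Proof.} The first statement follows from Lemma \ref{dual} and Theorem \ref{main}(a). For the second, note that $\tilde B(z)=a/z+O(z^{-3})$, and repeat the proof of Theorem \ref{level}(b) with $\tilde\theta$ in place of $\theta$. On the event $|W-\sqrt{1+c^2}\,\theta|\leq|\theta|/2$ we have $|\tilde\theta|\geq|\theta|/(2c)$, so (\ref{dom}) provides the domination. The complementary event has probability $o(|\theta|^{-2})$. \qed

\subsection{On predictive densities}

In Model I, consider the predictive densities
\[
q_\delta(y)=|U|^{-d}\,\psi\big(|y-c\delta|^2/|U|^2\big),
\]
where $\psi$ is continuous, strictly decreasing and normalized so that $q_\delta$ integrates to one. The minimum risk equivariant density under Kullback--Leibler loss is $q_X$ with $\psi(x)\propto(1+c^2+x)^{-(d+k)/2}$ (FMS, Section 3.2). In the normal case, the best equivariant density is also of this form under the $\alpha$-divergence
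\[
\frac4{1-\alpha^2}\Big\{1-\int q^{(1+\alpha)/2}\,p_Y^{(1-\alpha)/2}\Big\},\qquad -1<\alpha<1,
\]
where $p_Y$ is the density of $Y$ (Maruyama and Strawderman, 2012).

\begin{corollary}\label{pde}
Consider Model I, and let $B\in\cS(a,M)$ satisfy (\ref{P}).
\begin{enumerate}
\item[{\bf (a)}] For $\psi(x)\propto(1+c^2+x)^{-(d+k)/2}$, the Kullback--Leibler risk reduction $\E\log\{q_{\delta_B}(Y)/q_X(Y)\}$ is finite and positive for every $\theta$ and every error distribution.
\item[{\bf (b)}] If the errors are normal and $k\geq d$, then $q_{\delta_B}$ has strictly smaller $\alpha$-divergence risk than $q_X$ at every parameter value, for every $\psi$ and every $-1<\alpha<1$.
\end{enumerate}
\end{corollary}
\noindent {\bf Proof.} {\bf (a)} The expectation equals
\[
\frac{d+k}2\,\E\big\{\log(1+T_Y(X))-\log(1+T_Y(\delta_B))\big\}.
\]
The first logarithm is integrable, since $T_Y(X)$ is a multiple of an $F$ variable. Theorem \ref{pred} gives the result.

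{\bf (b)} Let $\sigma^2$ be the error variance and $\gamma=(1-\alpha)/2$. The function $p_Y^\gamma$ is proportional to the density of $Y^*\sim N_d(c\theta,\sigma^2I_d/\gamma)$. With $Y^*$ independent of the data,
\[
\E\int q_\delta^{1-\gamma}p_Y^\gamma\ \propto\ \E\Big[|U|^{-d(1-\gamma)}\,\psi^{1-\gamma}\big(|Y^*-c\delta|^2/|U|^2\big)\Big].
\]
Up to a constant, the first factor changes the law of $|U|^2/\sigma^2$ from $\chi^2_k$ to $\chi^2_{k'}$, where $k'=k-d(1-\gamma)\in(0,k)$. Also $\sqrt\gamma\,Y^*$ is a future observation with $c\sqrt\gamma$ in place of $c$, which lowers $\beta$.

In the normal case Lemmas \ref{ball} and \ref{dual} hold for any real $k'>0$, because a ratio $\chi^2_d/(\chi^2_d+\chi^2_{k'})$ is beta distributed and independent of its denominator. The proofs of Section 2 use only the resulting density of $\varepsilon$. Condition (\ref{P}) gives $(C_t)$ for all $t$, with $\beta M$ in place of $M$, and $(C_t)$ remains true when $N$ decreases. So the argument of $\psi$ is strictly stochastically smaller for $\delta_B$ than for $X$. The displayed expectation is therefore larger, and the risk is smaller. \qed\\

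\noindent Part (a) recovers, for our class of estimators, the type of improvement found by FMS, with no moment condition. Theorem \ref{pred} adds that the same recentering raises the coverage of every highest density region of the Student density.

\section{A dominance result for the James--Stein predictor}

Let $X_1,\dots,X_n$ be observed and $Y=X_{n+1}$ be predicted, all with a common center $\mu\in\R^d$. Put $X=\sqrt n\,\bar X$, $\theta=\sqrt n\,\mu$ and $c=n^{-1/2}$, so that $\beta^2=1/(n+1)$.

\begin{itemize}
\item If the stacked errors are spherically symmetric in $\R^{(n+1)d}$, we are in Model I, with $S=\sum_{i\leq n}|X_i-\bar X|^2I_d$ and $k=(n-1)d$.
\item If the law of the $d\times(n+1)$ error matrix is invariant under right multiplication by orthogonal matrices, we are in Model II, with $S=\sum_{i\leq n}(X_i-\bar X)(X_i-\bar X)'$ and $k=n-d$.
\end{itemize}
Since $\beta$ is small, the restriction on $M$ can now be dropped.

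\begin{theorem}\label{JS}
Let $n\geq5$ in Model I, or $n\geq d+3$ in Model II. Let $a=(d-2)/(k+2)$ and
\[
\hat\mu=\Big(1-\frac{a}{n\bar X'S^{-1}\bar X}\Big)_+\bar X .
\]
Then, for every $t>0$, every $\mu$ and every error distribution,
\[
\PP\big\{\|Y-\hat\mu\|_S^2\leq t\big\}>\PP\big\{\|Y-\bar X\|_S^2\leq t\big\}.
\]
The same is true of $c\delta_B$ for every $B\in\cS(a,\sqrt a)$.
\end{theorem}
\noindent {\bf Proof.} With $M^2=a$, condition (\ref{P}) reads
\begin{equation}\label{check}
\frac1{n+1}\Big(\frac1{4A}+\frac32+2A\Big)\leq\frac Aa-1 .
\end{equation}
In Model I, $A=2(d-2)/(nd+2)$, and (\ref{check}) is equivalent to
\[
\frac{d}{8(d-2)}+\frac1{n+1}\Big\{\frac{11}8+\frac{4(d-2)}{nd+2}\Big\}+\frac{2d}{nd+2}\leq1 .
\]
The left side decreases in $n$. At $n=5$ it equals
\[
\frac d{8(d-2)}+\frac{11}{48}+\frac{8d-4}{3(5d+2)} .
\]
This is $813/816$ for $d=3$, less than $0.91$ for $d=4$, and less than $5/24+11/48+8/15<1$ for $d\geq5$.

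In Model II, $A=2(d-2)/(k+3)$ and $n+1=k+d+1$, so (\ref{check}) is equivalent to
\[
(k+3)\Big\{\frac{k+3}{8(d-2)}+\frac32\Big\}+4(d-2)\leq(k+3)(k+1)+(k+1)(d-2).
\]
For $k\geq3$ this holds term by term. Theorem \ref{pred} completes the proof. \qed\\

\noindent In Model I, the theorem also covers the Bayes estimator under scale invariant quadratic loss for the harmonic prior $|\theta|^{2-d}\,d\theta\,d\eta$, where $\eta$ is the inverse squared scale. This estimator does not depend on the error density (Kubokawa, 1991; Maruyama, 2003; FMS, Corollary 3.1), and it has
\[
zB(z)=\frac{\int_0^{z^2}\tau^{d/2-1}(1+\tau)^{-(d+k)/2-1}d\tau}{\int_0^{z^2}\tau^{d/2-2}(1+\tau)^{-(d+k)/2-1}d\tau}.
\]
The right side is the mean of a fixed measure restricted to $(0,z^2)$. It is thus at most $z^2$ and increases to $(d-2)/(k+2)$, so $B\in\cS(a,\sqrt a)$. For $n\geq5$, a single Bayes predictor therefore improves on $\bar X$ at every level, for every increasing loss of the studentized error, and for every spherically symmetric distribution.

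\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abeysekera, W. and Kabaila, P. (2017). Optimized recentered confidence spheres for the multivariate normal mean. {\it Electron. J. Stat.} {\bf 11}, 1798--1826.
\item Baranchik, A.J. (1970). A family of minimax estimators of the mean of a multivariate normal distribution. {\it Ann. Math. Statist.} {\bf 41}, 642--645.
\item Boisbunon, A. and Maruyama, Y. (2014). Inadmissibility of the best equivariant predictive density in the unknown variance case. {\it Biometrika} {\bf 101}, 733--740.
\item Brown, L.D. (1966). On the admissibility of invariant estimators of one or more location parameters. {\it Ann. Math. Statist.} {\bf 37}, 1087--1136.
\item Brown, L.D. and Hwang, J.T. (1989). Universal domination and stochastic domination: U-admissibility and U-inadmissibility of the least squares estimator. {\it Ann. Statist.} {\bf 17}, 252--267.
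\item Casella, G. and Hwang, J.T.G. (2012). Shrinkage confidence procedures. {\it Statist. Sci.} {\bf 27}, 51--60.
\item Cellier, D., Fourdrinier, D. and Robert, C. (1989). Robust shrinkage estimators of the location parameter for elliptically symmetric distributions. {\it J. Multivariate Anal.} {\bf 29}, 39--52.
\item Efron, B. and Morris, C. (1972). Limiting the risk of Bayes and empirical Bayes estimators, Part II. {\it J. Amer. Statist. Assoc.} {\bf 67}, 130--139.
\item Fourdrinier, D., Marchand, \'E. and Strawderman, W.E. (2018). On efficient prediction and predictive density estimation for spherically symmetric models. arXiv:1807.04711.
\item Fourdrinier, D., Strawderman, W.E. and Wells, M.T. (2003). Robust shrinkage estimation for elliptically symmetric distributions with unknown covariance matrix. {\it J. Multivariate Anal.} {\bf 85}, 24--39.
\item Hwang, J.T. (1985). Universal domination and stochastic domination: estimation simultaneously under a broad class of loss functions. {\it Ann. Statist.} {\bf 13}, 295--314.
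\item Hwang, J.T. and Casella, G. (1982). Minimax confidence sets for the mean of a multivariate normal distribution. {\it Ann. Statist.} {\bf 10}, 868--881.
\item Hwang, J.T. and Casella, G. (1984). Improved set estimators for a multivariate normal mean. {\it Statist. Decisions}, Suppl. {\bf 1}, 3--16.
\item Hwang, J.T. and Chen, J. (1986). Improved confidence sets for the coefficients of a linear model with spherically symmetric errors. {\it Ann. Statist.} {\bf 14}, 444--460.
\item Hwang, J.T.G. and Ullah, A. (1994). Confidence sets centered at James--Stein estimators: a surprise concerning the unknown-variance case. {\it J. Econometrics} {\bf 60}, 145--156.
\item Joshi, V.M. (1967). Inadmissibility of the usual confidence sets for the mean of a multivariate normal population. {\it Ann. Math. Statist.} {\bf 38}, 1868--1875.
\item Kato, K. (2009). Improved prediction for a multivariate normal distribution with unknown mean and variance. {\it Ann. Inst. Statist. Math.} {\bf 61}, 531--542.
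\item Kubokawa, T. (1991). An approach to improving the James--Stein estimator. {\it J. Multivariate Anal.} {\bf 36}, 121--126.
\item Maruyama, Y. (2003). A robust generalized Bayes estimator improving on the James--Stein estimator for spherically symmetric distributions. {\it Statist. Decisions} {\bf 21}, 69--77.
\item Maruyama, Y. and Strawderman, W.E. (2012). Bayesian predictive densities for linear regression models under $\alpha$-divergence loss: some results and open problems. {\it IMS Collections} {\bf 8}, 42--56.
\item Maruyama, Y. and Strawderman, W.E. (2020). Admissible Bayes equivariant estimation of location vectors for spherically symmetric distributions with unknown scale. {\it Ann. Statist.} {\bf 48}, 1052--1071.
\item Robert, C. and Casella, G. (1990). Improved confidence sets for spherically symmetric distributions. {\it J. Multivariate Anal.} {\bf 32}, 84--94.
\item Stein, C. (1962). Confidence sets for the mean of a multivariate normal distribution. {\it J. Roy. Statist. Soc. Ser. B} {\bf 24}, 265--296.
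\end{list}

\end{document}
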